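\documentclass{article}
\usepackage[left=2cm,right=2cm,top=1.5cm,bottom=1.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\EL}{EL}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{A higher-order collective coordinate description of a kink\\ in a driven-damped $\phi^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gatlik, Dobrowolski, Caputo and Kevrekidis \cite{GDCK} found numerically that a position--width model is the best of three reduced descriptions of a kink in a modulated $\phi^4$ equation. We determine the error of that model and construct a more accurate one with the same two variables. Let $h$ be the ratio of the kink width to the scale of the modulations, whose amplitude need not be small. We prove that, over times of order $1/h$, the position--width model locates the kink to within $O(h)$ widths. For initial data adapted to the medium this order is generically sharp, while an explicit correction to the Lagrangian lowers the error to $O(h^3)$ widths. The correction accounts for the skewness of the kink and the displacement of the vacua. Damping, drive and relativistic speeds are allowed. We also obtain a scalar equation of motion of any prescribed order of accuracy.
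\end{abstract}

\tableofcontents

\section{Introduction}

The $\phi^4$ kink is the standard model of a wall between two equivalent phases, in ferroic materials as well as in field theory \cite{p4book}. In a medium that varies in space and time, its motion is usually computed from a few collective coordinates. The choice of position and width goes back to Rice \cite{Rice}, and it reproduces the Lorentz contraction of a free kink exactly \cite{Adam}.

Building on work for the sine-Gordon equation \cite{Dob1,Dob2}, Ref.~\cite{GDCK} compared this choice (model 1) with two models that use the internal mode (models 2 and 3). Model 1 followed the simulated field best and was proposed as the canonical description. It has since been applied to inhomogeneous damping \cite{GDLK}, and chaos in related reductions was examined in \cite{Rothos}. The evidence for its accuracy is numerical. To our knowledge, neither the size of its error nor a systematic correction has been given.

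Rigorous results exist in neighbouring settings. Stuart \cite{Stuart} justified the leading particle law for perturbed sine-Gordon kinks, and Mashkin \cite{Mashkin} reached higher orders for a small static force by deforming the manifold of kinks. Galv\~ao-Sousa and Jerrard \cite{GSJ} proved the leading law for driven fronts on Lorentzian manifolds. Del Pino, Jerrard and Musso \cite{dPJM} constructed interfaces to arbitrary order in a homogeneous, undamped medium. Formal expansions in the width are older \cite{MO,CG}. We borrow the order-by-order construction from these works, and the combination of symplectic projection with an energy estimate from \cite{Weinstein,Stuart,FGJS}. The new results are the corrected Lagrangian \eqref{L4}, its error bound, and matching upper and lower bounds for model 1.

Section \ref{s2} sets up the field equation. Section \ref{s3} presents the effective models without dissipation, and Section \ref{s4} adds damping and drive. Section \ref{s5} contains the error bounds and comparisons with exact results, and Section \ref{s6} discusses their scope. The longer proofs are in the appendices.

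\section{The slowly modulated driven damped $\phi^4$}\label{s2}

We measure time and length on the scale of the modulation and study
\begin{equation}\label{pde}
\mathcal E(\phi):=h^2D\phi+\lambda(t,x)U'(\phi)+h\Gamma(t)=0,\qquad
D=\partial_t^2+\eta\partial_t-\partial_xF(x)\partial_x,\qquad U=\tfrac14(\phi^2-1)^2 .
\end{equation}
In the variables $t/h$, $x/h$ this is Eq.~(1) of \cite{GDCK}, with damping $h\eta$ and drive $h\Gamma$. The kink has width of order $h$, so an error $h^j$ in $x$ amounts to $h^{j-1}$ widths. The effective Lagrangians below are obtained in the units of \cite{GDCK} by setting $h=1$.

We assume that $\eta\ge0$, that $F,\lambda,\Gamma$ are smooth and bounded with all their derivatives, and that $F,\lambda$ have positive lower bounds. This includes the family of \cite{GDCK},
\begin{equation}\label{family}
F=1+\varepsilon_1\sin k_1x,\qquad \lambda=1+\varepsilon_2\sin(kx-\omega t),\qquad|\varepsilon_1|,|\varepsilon_2|<1 .
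\end{equation}
For a position $X(t)$, velocity $V=\dot X$ and inverse width $a(t)$, we write
\[
\xi=\frac{a(x-X)}h,\qquad K=\tanh\xi,\qquad S=\sech^2\xi,\qquad \int S^2d\xi=\frac43,\qquad c=\int\xi^2S^2d\xi=\frac{\pi^2}9-\frac23 .
\]
In reduced equations the coefficients are evaluated at $(t,X)$. Pairs $(w,\varpi)$, representing differences of $(\phi,h\phi_t)$, are measured in the energy norm of the original units,
\[
\|(w,\varpi)\|^2=\int\left(w^2+h^2w_x^2+\varpi^2\right)\frac{dx}h .
\]

\section{Effective models in the non-dissipative case}\label{s3}

\subsection{Model 1 - position and width $(X,a)$}

Inserting $\phi=K$ into the field Lagrangian gives
\begin{equation}\label{L1}
L_1=\frac23aV^2+\frac{h^2c\,\dot a^2}{2a^3}-\int S^2\left[\frac a2F\Big(X+\frac{h\xi}a\Big)+\frac1{4a}\lambda\Big(t,X+\frac{h\xi}a\Big)\right]d\xi+2\Gamma X .
\end{equation}
The last term is kept for Section \ref{s4}. With $a=\gamma\sqrt{\lambda/2F}$, this is model 1 of \cite{GDCK}.\footnote{We use the integrals that define the model. In the closed forms printed in \cite{GDCK}, $m$ should carry $\gamma^{-3}$, and the term $2\lambda\gamma\dot x_0/3\mathcal F$ in the friction should carry $\gamma^2$.} At $h=0$ it becomes
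\[
L_0=-\frac23a(F-V^2)-\frac\lambda{3a}+2\Gamma X .
\]
The stationary point of $L_0$ in $a$, and its value there, are
\begin{equation}\label{a0}
a_0=\sqrt{\frac\lambda{2(F-V^2)}},\qquad \ell_0=-\frac{2\sqrt2}3\sqrt{\lambda(F-V^2)}+2\Gamma X .
\end{equation}
We shall see that $\ell_0$ governs the true limit $h\to0$.

\subsection{Models 2 and 3 - position and internal mode $(X,b)$}

These models use $\phi=K+bK\sech\xi$ with $a$ fixed at $a_*=1/\sqrt2$ (model 2) or $a_*=\sqrt{\lambda/2F}$ (model 3). Put $\mu=a_*^2/a_0^2-1$. At $h=0$ and $\Gamma=0$, their Lagrangian is $-\lambda/2a_*$ times
\[
\int\left[\tfrac12(1+\mu)\phi_\xi^2+2U\right]d\xi=\tfrac43+b^2+\tfrac\mu2\left(\tfrac43+\tfrac\pi2b\right)+O(|b|^3+|\mu|b^2).
\]
Eliminating $b$ leaves $\frac43+\frac23\mu-\frac{\pi^2}{64}\mu^2+O(\mu^3)$. The corresponding factor in $\ell_0$ is $\frac43\sqrt{1+\mu}=\frac43+\frac23\mu-\frac16\mu^2+O(\mu^3)$. Thus models 2 and 3 already have the wrong Lagrangian at $h=0$, in line with the ranking observed in \cite{GDCK}. We do not consider them further.

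\subsection{Model 4 - position and width with a slaved skewness}

If $\phi=\tanh(\theta/h)$, the leading part of \eqref{pde} is $2(F\theta_x^2-\theta_t^2)=\lambda$. The linear phase of model 1 satisfies this at $x=X$ when $a=a_0$. To satisfy it to first order in $x-X$ as well, one needs $\theta/h=\xi+h\sigma\xi^2$, where
\begin{equation}\label{sigma}
\sigma=\frac{\lambda_x-2a^2F'-4a\dot aV}{4a\lambda}.
\end{equation}
The kink is therefore skewed. The deformation $h\sigma\xi^2S$ is even in $\xi$, so neither a change of width nor the internal mode can supply it. It requires no new variable, because \eqref{sigma} determines it. For $\eta=\Gamma=0$, our model is
\[
L_4=L_1+h^2\,\frac{c\lambda\sigma^2}a .
\]
It contains only $X$, $a$ and their first derivatives, and it retains the full overlap integrals of model 1.

\section{The system with dissipation}\label{s4}

\subsection{Effective model}

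We include damping through Bateman's weight \cite{Bateman}, so that a Lagrangian $L$ stands for the action $\int e^{\eta t}L\,dt$. For model 1 this produces the friction $-\eta h\int\phi_t\,\partial_q\phi\,dx$ on a coordinate $q$. It is the same friction as in \cite{GDCK}, where the formalism of \cite{Galley,Kev} is used.

The drive displaces the vacua by $-h\alpha$ to leading order, with $\alpha=\Gamma/2\lambda$. The complete model 4 is
\begin{equation}\label{L4}
\boxed{\;L_4=L_1+h^2\Delta L,\qquad
\Delta L=\frac\lambda a\left(c\sigma^2-2\alpha\sigma-3\alpha^2\right)-\int_0^X\Gamma\alpha^2\,dx\;}
\end{equation}
and it places the zero of the field at
\begin{equation}\label{delta}
X+h^2\delta,\qquad\delta=\frac{3c\sigma-2\alpha}{4a}.
\end{equation}
We shall use the expansion $L_4=L_0+h^2L^{(2)}+O(h^4)$, in which
\begin{equation}\label{L2}
L^{(2)}=\frac{c\dot a^2}{2a^3}-\frac{cF''}{4a}-\frac{c\lambda_{xx}}{8a^3}+\Delta L,\qquad\ell_2:=L^{(2)}\big|_{a=a_0}.
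\end{equation}

\subsection{Slow motion of the field and of the models}

For a function $\ell$ of $t$ and finitely many derivatives of $X$, let $\EL(\ell)=\sum_j(-\frac d{dt}-\eta)^j\,\partial\ell/\partial X^{(j)}$. Then
\begin{equation}\label{nu}
\EL(\ell_0)=-\frac43\nu=-M(\ddot X-g_0),\qquad
\nu=\Big(\frac d{dt}+\eta\Big)(a_0V)+\frac{a_0F'}2+\frac{\lambda_x}{4a_0}-\frac32\Gamma,
\end{equation}
where $M=\frac43\partial_V(a_0V)>0$. This defines $g_0(t,X,V)$. We call $\ddot X=g_0$ the \emph{limit flow}. Its solutions are global and keep $V^2<F$. Indeed, $p=\frac43a_0V$ satisfies $2Fa_0^2=\lambda+\frac98p^2$, and hence $|\dot p|\le C(1+|p|)$.

Fix an even integer $N\ge6$.

\begin{lemma}\label{red}
Let $\mathsf F=-M(\ddot X-g_0)+h^2\mathsf F_2+h^4\mathsf F_4+\dots$, where each $\mathsf F_j$ is a smooth function of $t$ and finitely many derivatives of $X$. There is a unique $g=g_0+h^2g_2+\dots+h^Ng_N$, depending on $(t,X,V)$, such that $\mathsf F=O(h^{N+2})$ on all solutions of $\ddot X=g$. Moreover, $Mg_2$ equals $\mathsf F_2$ on the limit flow.
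\end{lemma}
\begin{proof}
Replace $X^{(j)}$ by $\mathcal D^{j-1}V$, where $\mathcal D=\partial_t+V\partial_X+g\,\partial_V$. For $j\ge1$, the coefficient of $h^{2j}$ is $-Mg_{2j}$ plus an expression in $g_0,\dots,g_{2j-2}$.
\end{proof}

In the following statements, $\sigma$, $\delta$ and the $\EL$ expressions are evaluated with $a=a_0$ on the limit flow. They are then explicit functions of $(t,X,V)$.

\begin{proposition}[proved in Appendix \ref{A}]\label{P1}
There are a function $g$ as in Lemma \ref{red} and a family of profiles
\[
\Phi=A(t,x)+B(t,x)\,u,\qquad u=K+hu_1+\dots+h^Nu_N,\qquad a=a_0,
\]
parametrized by $(t,X,V)$, such that $\mathcal E(\Phi)=O(h^{N+1})$ whenever $\ddot X=g$. Here $A\pm B$ are the displaced vacua and the $u_j$ decay exponentially in $\xi$. The first corrections are
\begin{equation}\label{u1}
u_1=\left[\sigma\left(\xi^2-\tfrac34c\right)+\tfrac32\alpha\right]S,\qquad g_2=\EL(\ell_2)/M .
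\end{equation}
The zero of $\Phi$ is $x_*(t,X,V)=X+h^2\delta+O(h^4)$.
\end{proposition}

\begin{proposition}[proved in Appendix \ref{C}]\label{P2}
Model $j\in\{1,4\}$ has a \emph{slow surface} $a=a_0+h^2a_2+\dots$, parametrized by $(X,V)$, and an associated equation $\ddot X=g^{(j)}(t,X,V)$, with
\begin{equation}\label{gj}
g^{(4)}=g+O(h^4),\qquad g^{(1)}=g-h^2\EL(\Delta L)/M+O(h^4).
\end{equation}
Let a solution of the model start at distance $d'=O(h)$ from the surface, in the variables $(X,V,a,h\dot a)$. Let $\hat X$ solve $\ddot X=g^{(j)}$, starting from the point of the surface with the same $X$ and the same momentum $\partial L_j/\partial V$. Then, on bounded time intervals,
\[
|X-\hat X|\le C(hd'+h^{N-1}),\qquad|\dot X-\dot{\hat X}|\le C(d'+h^{N-1}).
\]
For model 4, $a_2=\frac{3a_0^3}{2\lambda}\big[\partial_aL^{(2)}-(\frac d{dt}+\eta)\partial_{\dot a}L^{(2)}\big]$, evaluated on the limit flow.
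\end{proposition}

\section{Analytical validation of the effective models}\label{s5}

\subsection{Error bounds}

Fix $T,C_0>0$ and $(X_0,V_0)$ with $V_0^2<F(X_0)$. Choose $R$ so that the limit trajectory from $(X_0,V_0)$ stays in $|x|<R$ for $0\le t\le T$. Following \cite{GDCK}, the true kink position is a zero of the field. We write $x_K(t)$ for any zero of $\phi(t,\cdot)$ in $|x|\le R$. All estimates hold for $0\le t\le T$ and small $h$, with constants independent of $h$.

Put $\vec\Phi=(\Phi,h\mathcal D\Phi)$, with $\mathcal D$ taken at fixed $x$, and let
\[
d=\big\|(\phi,h\phi_t)|_{t=0}-\vec\Phi(0,X_0,V_0)\big\| .
\]
By \emph{data of order $n$} we mean $\vec\Phi(0,X_0,V_0)$ with the expansions of $u$ and $h\mathcal Du$ cut after $h^n$. They have $d=O(h^{n+1})$. If $V_0=0$ and $\Gamma$ vanishes near $t=0$, the data of order $0$ are the initial conditions (3)--(4) of \cite{GDCK}. Order $1$ is explicit by \eqref{u1}, and each further order is obtained by quadrature.

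\begin{theorem}[proved in Appendix \ref{B}]\label{T1}
Let $d\le C_0h$. Then $x_K(t)$ exists, and there is a solution $\bar X$ of $\ddot X=g$ with $|\bar X(0)-X_0|\le Chd$ and $|\dot{\bar X}(0)-V_0|\le Cd$ such that
\[
\big|x_K-x_*(t,\bar X,\dot{\bar X})\big|\le C(hd+h^{N-1}).
\]
For data of even order $n\le N-4$, one may take $\bar X(0)=X_0$ and $\dot{\bar X}(0)=V_0$, and the bound is $Ch^{n+2}$.
\end{theorem}

Since $N$ is arbitrary, a single second-order equation describes the kink to any order. To compare the two-coordinate models, define on the limit flow
\begin{equation}\label{R}
\mathcal R=\EL(\Delta L)/M+\ddot\delta-(\partial_Vg_0)\dot\delta-(\partial_Xg_0)\delta .
\end{equation}

\begin{theorem}\label{T2}
\leavevmode
\begin{enumerate}
\item[(a)] For data of order $2$, the solution of model 4 with initial values $(X,V,a,\dot a)=(X_0,V_0,a_0+h^2a_2,\dot a_0)$ satisfies
\[
|x_K-X-h^2\delta|\le Ch^4 .
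\]
For any data with $d\le C_0h$, the bound $C(h^4+hd)$ holds when $(X_0,V_0)$ is replaced by the initial values of $\bar X$.
\item[(b)] For data of any order $n\ge0$, a solution of model 1 with $(X,V,a)=(X_0,V_0,a_0)$ and $|\dot a|\le C_0$ at $t=0$ satisfies $|x_K-X|\le Ch^2$.
\item[(c)] Let $d\le C_0h^2$, and suppose that $\mathcal R\not\equiv0$ along the limit trajectory. Consider any solution of model 1 that starts within $C_0h^2$ of its slow surface, with $(X,V)$ in a fixed small neighbourhood of $(X_0,V_0)$. Then
\[
\sup_{0\le t\le T}|x_K-X|\ge h^2/C .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The initial point has $d'=O(h^3)$. Its momentum differs by $O(h^4)$ from that of the surface point over $(X_0,V_0)$. Proposition \ref{P2} and Gronwall's inequality give $X=\bar X+O(h^4)$ and $V=\dot{\bar X}+O(h^3)$. Now apply Theorem \ref{T1}. The second claim follows in the same way.

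(b) Here $d'=O(h)$, the momentum differs by $O(h^2)$, and $g^{(1)}=g+O(h^2)$. So $X$ is within $O(h^2)$ of the solution of $\ddot X=g$ with data $(X_0,V_0)$. By Theorem \ref{T1}, so is $x_K$.

(c) We have $x_K=\bar X+h^2\delta+O(h^3)$ and $X=\hat X+O(h^3)$. By \eqref{gj} and \eqref{R}, the difference $e=\bar X+h^2\delta-\hat X$ solves
\[
\ddot e=c_1(t)e+c_2(t)\dot e+h^2\mathcal R+O(h^4),
\]
where $c_1,c_2$ are averages of $\partial_Xg^{(1)},\partial_Vg^{(1)}$ and are bounded in $C^1$. Choose a fixed $\chi\in C_c^\infty(0,T)$ with $\int\chi\mathcal R\,dt\ne0$ on the limit trajectory. Multiplying by $\chi$ and integrating by parts gives $h^2|\int\chi\mathcal R\,dt|\le C\sup|e|+O(h^4)$.
\end{proof}

Part (c) shows that retuning the initial position and velocity of model 1 cannot raise its order.

\subsection{Spatial modulations of $F$ and $\lambda$}

\paragraph{The lower bound is generic.}
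Take $\lambda=1$ and $\eta=\Gamma=0$, and let $x_m$ be a minimum of $F$ with $F''>0$. To first order in $(X-x_m,V)$,
\[
\sigma=-\tfrac12a_0F''(X-x_m),\qquad\delta=-\tfrac{3c}8F''(X-x_m).
\]
Thus $\delta$ solves the linearized limit equation, and its three terms in \eqref{R} cancel at this order. Since $\Delta L=\frac14ca_0F''^2(X-x_m)^2+\dots$ and $M=\frac43a_0+\dots$, we find
\begin{equation}\label{Rlin}
\mathcal R=\tfrac{3c}8F''(x_m)^2(X-x_m)+O\big((X-x_m)^2+V^2\big).
\end{equation}
Hence (c) applies to every sufficiently small oscillation. Model 1 overestimates the squared frequency by $\frac{3c}8h^2F''^2+O(h^4)$, an error that no redefinition of the centre can remove.

For the family \eqref{family} with constant $\Gamma$, the value $\mathcal R(0,X_0,V_0)$ is real analytic in the parameters and initial values, which range over a connected set. By \eqref{Rlin} it is not identically zero. The hypothesis of (c) therefore holds outside a set of measure zero. The same is true within the slice $V_0=0$.

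If, in the example above, the kink is launched from $x_m$ with a small speed $V_0\neq0$, then $\sigma=\dot a_0=0$ initially. The plain boosted kink is then already of order $1$. For these unmodified data, model 4 has error $O(h^3)$ by (a), while model 1 has error of exact order $h^2$.

\paragraph{A medium without pinning.}
Let $\lambda(x)F(x)$ be constant and $\Gamma=0$. Then $\tanh\big(h^{-1}\int_X^x\sqrt{\lambda/2F}\,dx'\big)$ is an exact static solution for every $X$, so the true effective potential is flat. By \eqref{L2}, model 1 has the spurious potential
\[
\frac{h^2c\lambda}{8a_0^3}\Big(\frac{F''}F+\frac{\lambda''}\lambda\Big)=\frac{h^2c\lambda}{4a_0^3}\Big(\frac{F'}F\Big)^2 .
\]
Here $\sigma=-F'/(2a_0F)$, and the term $h^2c\lambda\sigma^2/a_0$ of model 4 cancels this potential.

\subsection{Constant drive}

Let $F=1$ and let $\lambda,\Gamma$ be constant. The next two comparisons test the coefficients in \eqref{L4} independently of their derivation.

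\paragraph{Terminal velocity.}
The field equation has the exact front $A+BK$, with $A\pm B$ the exact vacua and $2a^2(1-V^2)=\lambda B^2$; see \eqref{GK}. Its speed obeys
\[
\eta a_0V=-3\lambda A/h=\tfrac32\Gamma\left(1+4h^2\alpha^2+O(h^4)\right).
\]
Model 1 gives $\eta a_0V=\frac32\Gamma$, which is Eq.~(29) of \cite{GDLK}. The steady equations of model 4 are $\eta aV=\frac32\Gamma(1-\frac12h^2\alpha^2)$ and $a^2=a_0^2(1-9h^2\alpha^2+O(h^4))$. They reproduce the factor $1+4h^2\alpha^2$.

\paragraph{Uniform acceleration.}
Take $\eta=0$ and $\lambda=\frac12$, and put $\gamma=(1-V^2)^{-1/2}$ and $\varkappa=\gamma^3\dot V$. Then
\[
\ell_2=\gamma^{-1}(c\varkappa^2+2\Gamma\varkappa-3\Gamma^2)-(c\varkappa+2\Gamma)\dot V-\Gamma^3X .
\]
The limit flow is $\varkappa=3\Gamma$, and multiples of $\varkappa-3\Gamma$ can be absorbed in an $O(h^2)$ shift of $X$. What remains is a relativistic particle of mass $m=\frac23-(\pi^2-3)h^2\Gamma^2$ under the force $f=2\Gamma-h^2\Gamma^3$. Its Euclidean bounce action $\pi m^2/f$ carries the factor $1+(\frac{19}2-3\pi^2)h^2\Gamma^2$. This is the field-theory result of \cite[Eq.~(4.11)]{Ivanov} in two dimensions.

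\section{Conclusions and Future Challenges}\label{s6}

In a slowly modulated medium, the position--width model has the correct limit and an error of $O(h)$ kink widths over times of order $1/h$. It misses the skewness of the kink and the displacement of the vacua. The term $\Delta L$ restores both and lowers the error to $O(h^3)$ widths, without adding a degree of freedom.

These results are asymptotic. We have not evaluated the constants or simulated model 4, so we make no numerical claim about particular runs of \cite{GDCK}. The regime considered does not include their high-frequency examples or a discontinuous drive. The gain also requires initial data adapted to the medium. An undressed kink generally carries an excitation of size $h$, and for such data we prove only $O(h)$ widths for either model.

Including that excitation through the action of the internal mode is a natural next step. Estimates uniform in time for the damped system, and the extension to curved walls, are also open.

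\appendix
\numberwithin{equation}{section}

\section{Appendix: The corrected kink and its action}\label{A}

\paragraph{Removing the vacua.}
Because $U''(\pm1)=2$, the equation $\mathcal E(\phi_\pm)=0$ has unique formal solutions $\phi_\pm=A\pm B=\pm1+O(h)$. The symmetry $(\phi,h)\to(-\phi,-h)$ makes $A$ odd and $B$ even in $h$. Explicitly,
\begin{equation}\label{AB}
A=-h\alpha+h^3\Big(\frac{D\alpha}{2\lambda}-4\alpha^3\Big)+O(h^5),\qquad B^2=1-3h^2\alpha^2+O(h^4).
\end{equation}
We cut both series after $h^N$. With $\rho=e^{\eta t}B^2$, one has the identity
\begin{gather}
\mathcal E(A+Bu)=B\,\mathcal G(u)+\tfrac{1+u}2\mathcal E(\phi_+)+\tfrac{1-u}2\mathcal E(\phi_-),\label{split}\\
\mathcal G(u)=h^2\rho^{-1}\left[(\rho u_t)_t-(\rho Fu_x)_x\right]+\lambda B(u^2-1)(Bu+3A).\notag
\end{gather}
To check it, note that the terms free of derivatives of $u$ form a cubic in $u$. This cubic is fixed by its two leading coefficients and its values at $u=\pm1$.

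The equation $\mathcal G=0$ is variational. Its action is
\begin{equation}\label{action}
\mathcal S[u]=\iint e^{\eta t}\Big[\frac{hB^2}2(u_t^2-Fu_x^2)-\frac{\lambda B^4}hU(u)+\frac34G\,(1-u^2)u_x\Big]dx\,dt,
\end{equation}
with first variation $-h^{-1}\iint\rho\,\mathcal G(u)\,u'\,dx\,dt$ in a direction $u'$. Here, by \eqref{AB},
\begin{equation}\label{G}
G=-\frac4h\int_0^x\lambda AB^3dx'=2\Gamma x-h^2\int_0^x(2D\alpha+\Gamma\alpha^2)\,dx'+O(h^4).
\end{equation}

\paragraph{The profile.}
Let $X(t)$ be any smooth path with $V^2<F$, and set $a=a_0$. In the variables $(t,\xi)$,
\[
x=X+h\xi/a,\qquad h\partial_x=a\partial_\xi,\qquad h\partial_t\to-aV\partial_\xi+h\big(\partial_t+(\dot a/a)\xi\partial_\xi\big).
\]
With $\theta=a(x-X)$, direct differentiation gives
\begin{equation}\label{GK}
\mathcal G(K)=S\Big\{h\rho^{-1}\left[(\rho\theta_t)_t-(\rho F\theta_x)_x\right]-3\lambda AB+K\left[2(F\theta_x^2-\theta_t^2)-\lambda B^2\right]\Big\}.
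\end{equation}
The first two terms in braces equal $h(-2\dot aV-a\dot V-\eta aV-aF'+\frac32\Gamma)=h(\lambda\sigma-\nu)$ up to $O(h^2)$. The last bracket equals $-4h\lambda\sigma\xi+O(h^2)$. Therefore
\[
\mathcal G(K)=h\mathcal G_1+O(h^2),\qquad\mathcal G_1=S\left[-\nu+\lambda\sigma(1-4\xi K)\right].
\]
At $h=0$, the linearization of $\mathcal G$ about $K$ is $\frac\lambda2H$, where
\[
H=-\partial_\xi^2+4-6S,\qquad H(S\varphi)=-S^{-1}(S^2\varphi')' .
\]
This operator has kernel $\mathbb RS$, and the rest of its spectrum is $\{3\}\cup[4,\infty)$. Write $\langle\cdot,\cdot\rangle$ for the product in $L^2(d\xi)$. If $\langle f,S\rangle=0$, then $Hv=f$ is solved by
\[
v=-S\int_0^\xi S^{-2}(\xi')\int_{-\infty}^{\xi'}Sf\,d\xi''\,d\xi' .
\]
This formula preserves the class of functions whose derivatives are all bounded by polynomials times $e^{-2|\xi|}$.

We now require
\[
\mathcal G\Big(K+\sum_{j=1}^Nh^ju_j\Big)=-h(\nu_0+h\nu_1+\dots+h^{N-1}\nu_{N-1})S+O(h^{N+1}).
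\]
At order $j$ this reads $\frac\lambda2Hu_j=f_j-\nu_{j-1}S$, where $f_j$ is known and belongs to the class above. Solvability fixes $\nu_{j-1}$. We fix $u_j$ by $\langle u_1,S\rangle=2\alpha$ and $\langle u_j,S\rangle=0$ for $j\ge2$. All these objects depend smoothly on $t$ and finitely many derivatives of $X$. The symmetry $(u,\xi,h)\to(-u,-\xi,-h)$ shows inductively that $u_j$ has parity $(-1)^{j+1}$ and that $\nu_j=0$ for odd $j$.

Since $H(\xi^2S)=-2S(1-4\xi K)$, we obtain $\nu_0=\nu$ and the formula for $u_1$ in \eqref{u1}. Define $g$ by applying Lemma \ref{red} to $-\frac43\sum h^j\nu_j$, and replace $X^{(j)}$ by $\mathcal D^{j-1}V$ in $u$. Then $\mathcal G(u)=O(h^{N+1})$ with exponential decay in $\xi$, and \eqref{split} gives $\mathcal E(\Phi)=O(h^{N+1})$. By parity, $\Phi$ vanishes at $\xi=h(\frac34c\sigma-\frac12\alpha)+O(h^3)$, which is \eqref{delta}.

\paragraph{The action.}
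Return to an arbitrary path. Integrating \eqref{action} over $\xi$ yields a Lagrangian for $X$ that is smooth and, by parity, even in $h$. We compute it through order $h^2$. The sign $\simeq$ denotes equality modulo functions of $t$ and terms $(\frac d{dt}+\eta)(\cdots)$, both of which $\EL$ annihilates.

By \eqref{AB} and \eqref{G}, the profile $K$ alone contributes
\[
L_1\big|_{a=a_0}+h^2\Big[\frac{3\lambda\alpha^2}a-\int_0^X(2D\alpha+\Gamma\alpha^2)\,dx\Big].
\]
Using $2(F-V^2)=\lambda/a^2$ and $\lambda\alpha_x=-\alpha\lambda_x$, we have
\[
-2\int_0^XD\alpha\,dx\simeq2(V\alpha_t+F\alpha_x)\simeq-2\alpha(\dot V+\eta V)-\frac{\alpha\lambda_x}{a^2}=-\frac{2\alpha}a(\nu+\lambda\sigma+3\lambda\alpha).
\]
Since $\mathcal G(K)=O(h)$, only $u_1$ contributes further at order $h^2$. With $\frac\lambda2Hu_1=-\mathcal G_1-\nu S$, its coefficient is
\[
\frac1a\Big[-\langle\mathcal G_1,u_1\rangle-\frac\lambda4\langle u_1,Hu_1\rangle\Big]
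=\frac1a\Big[\frac\lambda4\langle u_1,Hu_1\rangle+\nu\langle S,u_1\rangle\Big]=\frac{c\lambda\sigma^2+2\alpha\nu}a,
\]
because $\langle u_1,Hu_1\rangle=\int S^2(2\sigma\xi)^2d\xi=4c\sigma^2$. The terms in $\nu$ cancel, and the others add up to $\Delta L$. The reduced Lagrangian is therefore $\simeq\ell_0+h^2\ell_2+O(h^4)$. The remainder is $h^4$ times a smooth function of $h$, $t$ and finitely many derivatives of $X$.

On a solution of $\ddot X=g$ we have $\mathcal G(u)=O(h^{N+1})$, while a variation of the path changes $u$ by $O(1/h)$. So $\EL$ of the reduced Lagrangian is $O(h^N)$ there. Its coefficient of $h^2$ gives $Mg_2=\EL(\ell_2)$. This proves Proposition \ref{P1}.

\section{Appendix: Error estimate for the field}\label{B}

\paragraph{Setting.}
The residuals $\mathcal E(\phi_\pm)$ need not decay in $x$. Take a compactly supported cutoff $\chi(x)$ equal to $1$ for $|x|\le R+T\sup\sqrt F$, and replace \eqref{pde} by $\mathcal E(\phi)=(1-\chi)\mathcal E(\phi_{\operatorname{sgn}x})$. By finite propagation speed, this does not alter $\phi$ for $|x|\le R$, $t\le T$. The identities below are derived for smooth solutions and extend to the energy space by density. The bound \eqref{wbound} continues the local solution up to $t=T$.

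Use the variables $s=t/h$ and $y=x/h$, and write the equation as $\partial_s\vec\phi=\mathcal N(\vec\phi)$ for $\vec\phi=(\phi,\phi_s)$. Let $q=(Y,V)$ with $Y=X/h$, let $\mathcal V=(V,hg)$, and put $Z_i=\partial_{q_i}\vec\Phi$. Repeated indices are summed. Appendix \ref{A} gives
\begin{equation}\label{inv}
\partial_s\vec\Phi+\mathcal V_iZ_i=\mathcal N(\vec\Phi)+\vec r,\qquad\|\vec r\|+\|\partial_q\vec r\|\le Ch^N .
\end{equation}
We keep $(X,V)$ in a compact neighbourhood of the limit trajectory.

Let $\vec\Phi^0=(K,-a_0VS)$, with $F$ and $\lambda$ frozen at $(t,X)$. Put $Z_1^0=-\partial_y\vec\Phi^0$ and $Z_2^0=\partial_V\vec\Phi^0$. Then $Z_i=Z_i^0+O(h)$, with exponential decay in $y-Y$. Define
\[
\Omega(\vec f,\vec k)=\int(f_1k_2-f_2k_1)\,dy,\qquad P(\vec f)=-\int f_2\,\partial_yf_1\,dy .
\]
The differential of $P$ at $\vec\Phi^0$ is $\Omega(Z_1^0,\cdot)$, and $P(\vec\Phi^0)=\frac43a_0V$. Hence $\Omega(Z_1^0,Z_2^0)=M>0$. The implicit function theorem now gives a decomposition
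\begin{equation}\label{orth}
\vec\phi=\vec\Phi(s,q)+\vec w,\qquad\vec w=(w,\varpi),\qquad\Omega(\vec w,Z_1)=\Omega(\vec w,Z_2)=0,
\end{equation}
with $\|\vec w(0)\|+|q(0)-(X_0/h,V_0)|\le Cd$. We write $\epsilon=\|\vec w\|$ and work as long as $\epsilon^2\le h$. Recall that $\|w\|_\infty\le C\epsilon$.

\paragraph{Modulation equations.}
Put $m=dq/ds-\mathcal V$ and
\[
W=\lambda\left[U(\Phi+w)-U(\Phi)-U'(\Phi)w\right],\qquad\mathsf n=\partial_\Phi W=\lambda(3\Phi w^2+w^3).
\]
Then
\begin{equation}\label{weq}
\partial_s\vec w=\mathcal N'(\vec\Phi)\vec w-(0,\mathsf n)-m_iZ_i-\vec r
=\big(\varpi,\;(Fw_y)_y-\partial_wW-h\eta\varpi\big)-m_iZ_i-\vec r .
\end{equation}
Differentiating \eqref{inv} in $q_j$ gives
\[
dZ_j/ds=\mathcal N'Z_j-(\partial_j\mathcal V_i)Z_i+m_i\partial_iZ_j+\partial_j\vec r .
\]
We also have $\Omega(\mathcal N'\vec f,\vec k)+\Omega(\vec f,\mathcal N'\vec k)=-h\eta\,\Omega(\vec f,\vec k)$. When \eqref{orth} is differentiated in $s$, these terms and the term in $\partial_j\mathcal V_i$ vanish by orthogonality. What remains is
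\[
m_i\left[\Omega(Z_i,Z_j)-\Omega(\vec w,\partial_iZ_j)\right]=\int\mathsf n\,(Z_j)_1\,dy+O(h^N).
\]
Consequently
\begin{equation}\label{m}
|m|\le C(\epsilon^2+h^N),\qquad Mm_2=\int\mathsf n\,\Phi_y\,dy+O(h\epsilon^2+\epsilon^3+h^N).
\end{equation}

\paragraph{Energy.}
Let $v=V\sqrt{F(x)/F(X)}$, so that $F(x)-v^2$ has a positive lower bound. Define
\[
E=\int\Big[\tfrac12\varpi^2+\tfrac12Fw_y^2+v\,\varpi w_y+W\Big]dy .
\]
Let $Q$ be the Hessian at $\vec\Phi^0$ of the frozen energy minus $VP$:
\[
Q(\vec w,\vec w)=\int(\varpi+Vw_y)^2dy+\frac\lambda{2a_0}\langle w,Hw\rangle .
\]
The frozen energy minus $VP$ is stationary at $\vec\Phi^0$ for all $(Y,V)$. Differentiating this fact gives
\begin{equation}\label{QZ}
Q(Z_1^0,\cdot)=0,\qquad Q(Z_2^0,\cdot)=\Omega(Z_1^0,\cdot).
\end{equation}
By the spectral gap of $H$, the form $Q$ controls the squared distance to $\mathbb RZ_1^0$. Since $\Omega(Z_1^0,Z_2^0)\neq0$, it follows that $\|\vec f\|^2\le C[Q(\vec f,\vec f)+\Omega(\vec f,Z_2^0)^2]$.

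To transfer this to $E$, choose $\chi_0^2+\chi_1^2=1$, with $\chi_0=1$ for $|y-Y|\le h^{-1/2}$ and $\chi_0=0$ for $|y-Y|\ge2h^{-1/2}$. Splitting the quadratic part of $E$ with these cutoffs costs $O(h^{1/2}\epsilon^2)$. On the support of $\chi_0$, the coefficients differ from the frozen ones by $O(h^{1/2})$, and $\Omega(\chi_0\vec w,Z_2^0)=O(h\epsilon)$. On the support of $\chi_1$ we have $U''(\Phi)\ge1$, so the integrand is pointwise positive definite. The remaining part of $E$ is $O(\epsilon^3)$. Hence $\epsilon^2/C\le E\le C\epsilon^2$.

Using \eqref{weq} and integrating by parts,
\[
\frac{dE}{ds}=\int\mathsf n\,\Big(\frac{d\Phi}{ds}+v\Phi_y\Big)dy-m_i\,E'[Z_i]+O\big((h+|m|)\epsilon^2+h^N\epsilon\big),
\]
where $E'$ is the differential of $E$ in $\vec w$. The error term collects the damping, the residual, and the derivatives of $F$, $\lambda$ and $v$. Next,
\[
\frac{d\Phi}{ds}+v\Phi_y=a_0(v-V)S+O(h+|m|)=O(h+|m|).
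\]
By \eqref{QZ} and \eqref{orth}, $E'[Z_i]=Q(Z_i^0,\vec w)+O(h\epsilon+\epsilon^2)=O(h\epsilon+\epsilon^2)$. Together with \eqref{m}, this yields $|dE/ds|\le C(hE+h^N\sqrt E)$. For $s\le T/h$ we conclude that
\begin{equation}\label{wbound}
\epsilon\le C(d+h^{N-1}).
\end{equation}
Since $d\le C_0h$, this improves the assumption $\epsilon^2\le h$.

\paragraph{The trajectory.}
From \eqref{weq} and $\int(\partial_wW)w_y\,dy=-\int\mathsf n\,\Phi_y\,dy+O(h\epsilon^2)$, we get
\[
\frac d{ds}P(\vec w)=-\int\mathsf n\,\Phi_y\,dy+O(h\epsilon^2+\epsilon^3+h^N).
\]
This cancels the quadratic force in \eqref{m}. With $\tilde V=V+P(\vec w)/M$ and $\epsilon=O(h)$, we obtain in the time $t$
\[
\dot X=\tilde V+O(\epsilon^2+h^N),\qquad\dot{\tilde V}=g(t,X,\tilde V)+O(\epsilon^2+h^{N-1}).
\]
Let $\bar X$ solve $\ddot X=g$ with the initial values $(X(0),V(0))$ determined by \eqref{orth}. Gronwall's inequality gives
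\[
|X-\bar X|+|V-\dot{\bar X}|\le C(d^2+h^{N-1}).
\]
In particular, $(X,V)$ stays in the chosen neighbourhood. The profile $\Phi$ has $\Phi_y\ge1/C$ in the core and $|\Phi|\ge1/C$ outside it. Thus $\phi$ has a zero, and every zero lies within $Ch\epsilon$ of $x_*(t,X,V)$. This proves the first part of Theorem \ref{T1}.

For data of even order $n$, the difference from $\vec\Phi(0,X_0,V_0)$ is $h^{n+1}\vec f+O(h^{n+2})$, with $f_1$ even and $f_2$ odd in $\xi$. The components of $Z_1^0$ have the same parities, so $\Omega(\vec f,Z_1^0)=0$. The first condition in \eqref{orth} then gives $V(0)=V_0+O(h^{n+2})$. Also $X(0)=X_0+O(hd)=X_0+O(h^{n+2})$. Continuous dependence for $\ddot X=g$ completes the proof.

\section{Appendix: Slow surfaces of models 1 and 4}\label{C}

\paragraph{Construction.}
Both Lagrangians are even in $h$ and equal $L_0$ at $h=0$. Since $\partial_a^2L_0=-2\lambda/3a^3\ne0$, the equation for $a$ can be solved along any path as a series $a[X]=a_0+h^2a_2+\dots$, which we cut after $h^N$. Its first coefficient is the one stated in Proposition \ref{P2}.

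After this substitution, the equation for $X$ is $\EL(L_j|_{a=a[X]})=0$, up to $O(h^N)$. Because $\partial_aL_0$ vanishes at $a_0$,
\[
L_4|_{a=a[X]}=\ell_0+h^2\ell_2+O(h^4),\qquad L_1|_{a=a[X]}=\ell_0+h^2(\ell_2-\Delta L)+O(h^4).
\]
Lemma \ref{red} defines $g^{(j)}$, and comparison with \eqref{u1} gives \eqref{gj}. Along $\ddot X=g^{(j)}$, both $a[X]$ and its derivative become functions of $(t,X,V)$. They define the slow surface, on which both equations of motion hold up to $O(h^N)$.

\paragraph{Stability.}
We use the usual energy argument for an elliptic slow manifold \cite{MacKay}. In terms of $\beta=h\dot a$, the Lagrangians are smooth up to $h=0$, where they equal $L_0+\frac12\mathfrak m\beta^2$. Here $\mathfrak m=c/a^3$ for model 1, and $\mathfrak m=c/a^3+2cV^2/(\lambda a)$ for model 4. The Legendre transform $(V,\beta)\mapsto(p,\pi_a)$ is therefore regular near $\beta=0$. With $\mathbf y=(X,p)$, $\mathbf z=(a,\pi_a)$ and $J$ the standard symplectic matrix, the equations are
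\[
\dot{\mathbf y}=J\mathcal H_{\mathbf y}-\eta(0,p)=:\mathbf f(t,\mathbf y,\mathbf z),\qquad h\dot{\mathbf z}=J\mathcal H_{\mathbf z}-h\eta(0,\pi_a).
\]
At $h=0$,
\[
\mathcal H=\frac{3p^2}{8a}+\frac23aF+\frac\lambda{3a}-2\Gamma X+\frac{\pi_a^2}{2\mathfrak m}+O(\pi_a^4).
\]
Thus $\mathcal H_{\mathbf{zz}}$ is positive definite near the slow surface. Since $M>0$, the surface is a graph $\mathbf z=\zeta(t,\mathbf y)$. Put $\mathbf w=\mathbf z-\zeta$ and
\[
I=\mathcal H(\zeta+\mathbf w)-\mathcal H(\zeta)-\mathcal H_{\mathbf z}(\zeta)\cdot\mathbf w,
\]
which is comparable to $|\mathbf w|^2$. The approximate invariance of the surface gives
\begin{equation}\label{fast}
h\dot{\mathbf w}=J\nabla_{\mathbf w}I+O(h|\mathbf w|+h^N).
\end{equation}
The first term does not change $I$, and the derivatives of $I$ in $(t,\mathbf y)$ are $O(|\mathbf w|^2)$. Hence $|\dot I|\le C(I+h^{N-1}\sqrt I)$, and so $|\mathbf w|\le C(d'+h^{N-1})$.

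Finally, set $\tilde{\mathbf y}=\mathbf y-h\,\mathbf f_{\mathbf z}(J\mathcal H_{\mathbf{zz}})^{-1}\mathbf w$, with the matrices evaluated on the surface. By \eqref{fast}, the term linear in $\mathbf w$ drops out:
\[
\dot{\tilde{\mathbf y}}=\mathbf f\big(t,\tilde{\mathbf y},\zeta(t,\tilde{\mathbf y})\big)+O(h|\mathbf w|+|\mathbf w|^2+h^N).
\]
Up to $O(h^N)$, the leading vector field is $\ddot X=g^{(j)}$ written in the variables $(X,p)$. Since $d'=O(h)$, Gronwall's inequality shows that $\mathbf y$ follows it to within $C(hd'+h^{N-1})$. The velocity is a smooth function of $(\mathbf y,\mathbf z)$, which gives the second estimate. This proves Proposition \ref{P2}.

\end{document}
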